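# The most elliptic class in a fibre of Lusztig's map

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Fix an algebraically closed field $\mathbf k$ of characteristic $p\ge0$ and a connected reductive group $G$ over $\mathbf k$, with Weyl group $W$. We write $\underline W$ for the set of conjugacy classes of $W$ and $\underline{\underline G}$ for the set of unipotent classes of $G$. In [L1] Lusztig constructed a surjection $\Phi:\underline W\to\underline{\underline G}$. An element of a class $C\in\underline W$ fixes a subspace of the reflection representation, whose dimension we call $m_C$. We give a short proof of the following theorem of Lusztig.

**Theorem 0.2.** *For every $\gamma\in\underline{\underline G}$, exactly one class $C\in\Phi^{-1}(\gamma)$ has the smallest value of $m_C$. Calling this class $\Psi(\gamma)$, we obtain a map $\Psi:\underline{\underline G}\to\underline W$ with $\Phi\Psi=1$.*

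We make no assumption on $p$. The theorem was proved in [L2] for good $p$ and for simple exceptional groups, and in [L3] in general. Yun [Y] later showed that, over $\mathbf C$, the map $\Psi$ of [L3] is the Kazhdan–Lusztig map. A finer description of the fibres, based on [L3], is given in [L4].

For orthogonal groups with $p\ne2$, the proof in [L2], [L3] builds a candidate for $\Psi(\gamma)$ by five rules, and compares it with the rest of the fibre rule by rule. We use instead one parity criterion (2.2), which makes each fibre a direct product of sets of integers, so that the minimum is evident. For symplectic groups and for $p=2$ our argument is essentially Lusztig's; see [L3, 1.5, 1.6] and [L4, 1.6].

For exceptional groups, [L2] and [L3] tabulate $\Phi$ on all 228 conjugacy classes. We compute no fibre. The Bala–Carter argument [BC] confines a counterexample to a list of 27 entries attached to proper Levi subgroups. This list contains only three coincidences, and none of them gives a counterexample.

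Thus the proof is not case-free. Like [L2], it starts from the construction of $\Phi$ and its values on elliptic classes in [L1], and from the classification of unipotent classes. It uses no result of [L2], [L3] or [L4]. Section 1 contains the general reductions, Section 2 treats types $B,C,D$, and Section 3 treats the exceptional types.

## 1. Basic pairs

**1.1.** By a Levi subgroup we mean a Levi factor $L$ of a parabolic subgroup of $G$. We write $\operatorname{rk}L$ for its semisimple rank, $W_L\subset W$ for its Weyl group, and $\Phi_L$ for its map $\Phi$. A class $C$ is *elliptic* if $m_C=0$. The following holds for all $p$ by [L1, 0.6, 1.1, §4].

(a) *$\Phi$ is surjective, and its restriction to elliptic classes is injective. It is compatible with isomorphisms, direct products and passage to the adjoint group.*

(b) *Each $C\in\underline W$ contains an elliptic class $D$ of some $W_L$, and then $\Phi(C)$ is the class of $G$ containing $\Phi_L(D)$.*

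By (a), we may assume in 0.2 that $G$ is almost simple, and choose it within its isogeny class. In type $A$, $\Phi$ is a surjection between finite sets of the same size, so the theorem holds.

A unipotent element $u\in L$ is *basic in $L$* if it lies in $\Phi_L(D)$ for an elliptic class $D$ of $W_L$. In type $A$ this means that $u$ is regular. If $u$ is basic in $L$ we call $(L,u)$ a *basic pair*. By (a), $D$ is unique; let $C(L,u)$ be the class of $W$ containing it. Conjugate pairs give the same class, and (b) can be restated as follows.

(c) *$\Phi^{-1}(\gamma)$ consists of the classes $C(L,u)$, where $(L,u)$ is a basic pair with $u\in\gamma$. We have $m_{C(L,u)}=\operatorname{rk}G-\operatorname{rk}L$.*

**1.2.** A unipotent $u\in L$ is *distinguished in $L$* if no proper Levi subgroup of $L$ contains it. The minimal Levi subgroups of $G$ containing $u$ are the centralizers of the maximal tori of $Z_G(u)$. Hence, in any characteristic, the pairs $(L_0,u)$ with $u\in\gamma$ distinguished in $L_0$ form a single $G$-orbit.

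The *label* of $\gamma$ is the type of $L_0$, with a suffix such as $(a_2)$ when $u$ is not regular in $L_0$. It can be computed inside any Levi subgroup that meets $\gamma$.

The pair $(L_0,u)$ is basic: by 1.1(a),(c) applied to $L_0$, the element $u$ is basic in some Levi subgroup of $L_0$, and this can only be $L_0$. Any Levi subgroup containing $u$ contains a minimal one, and equals it if their ranks agree. We deduce (compare [L3, 2.7]):

(a) *$C(L_0,u)$ is the only class in $\Phi^{-1}(\gamma)$ with the largest value of $m_C$.*

## 2. Types $B,C,D$

**2.1.** A partition $c=(c_1\ge c_2\ge\cdots)$ is always continued by zeros. Let $\ell(c)$ be the number of its nonzero parts and $|c|$ their sum. For $e\ge1$, let $\mu_e(c)$ be the number of parts equal to $e$, and $h_e(c)$ the number of parts greater than $e$.

Let $G$ be $Sp_{2n}$, $SO_{2n+1}$ or $SO_{2n}$. A class $C\in\underline W$ has a *cycle type* $(\alpha,\beta)$, given by the lengths of its positive and negative cycles. Here $|\alpha|+|\beta|=n$, and $\ell(\beta)$ is even in type $D$. We have $m_C=\ell(\alpha)$, and $C$ comes from an elliptic class for the Levi subgroup $\prod_jGL_{\alpha_j}\times G'$, where $G'$ is of the same kind as $G$ and has rank $|\beta|$.

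We attach to $\beta$ a partition $b$, called the *core*. If $G$ is symplectic or $p=2$, put $b=(2\beta_1,2\beta_2,\dots)$. Otherwise put

$$
b_1=2\beta_1+1,\qquad
(b_{2i},b_{2i+1})=\begin{cases}(2\beta_{2i}-1,\ 2\beta_{2i+1}+1)&\text{if }\beta_{2i}>\beta_{2i+1},\\ (2\beta_{2i},\ 2\beta_{2i+1})&\text{if }\beta_{2i}=\beta_{2i+1},\end{cases}
\tag{a}
$$

for $i\ge1$. In type $D$ the last part produced by (a) is a $1$ in position $\ell(\beta)+1$, and we delete it. (This form of the formula in [L1] appears in [AHN, 3.1].) The core determines $\beta$; in case (a) we have

$$
\beta_j=\lfloor b_j/2\rfloor\quad(j\text{ odd}),\qquad \beta_j=\lceil b_j/2\rceil\quad(j\text{ even}).\tag{b}
$$

When $p=2$ we view unipotent elements in $Sp_{2n}$, through the inclusion of $SO_{2n}$ or the bijective homomorphism from $SO_{2n+1}$. For $u\in\gamma$ we then let $E(\gamma)$ be the set of even $e$ such that $((u-1)^{e-1}x,x)\ne0$ for some $x\in\ker(u-1)^e$. By [L1, 3.7–3.9, 4.6] and 1.1(b):

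(c) *$\Phi(C)$ has Jordan type $b\cup\alpha\cup\alpha$. If $p=2$, then $E(\Phi(C))$ is the set of parts of $b$.*

The cycle type determines $C$. The Jordan type, together with $E(\gamma)$ if $p=2$, determines $\gamma$ (see [S1, I.2]). The only exceptions are in type $D$:

- a cycle type with $\beta$ empty and all $\alpha_j$ even belongs to two classes of $W$;
- a Jordan type with only even parts (and $E$ empty, if $p=2$) belongs to two unipotent classes.

These exceptions correspond to each other under (c), since a nonempty core has an odd part if $p\neq2$ and makes $E$ nonempty if $p=2$. So two such unipotent classes have two preimages in all, and one each by surjectivity. We leave them aside from now on.

**2.2.** In this subsection $p\ne2$. Call a partition *orthogonal* if each even part has even multiplicity. We show:

(a) *An orthogonal partition $b$ is a core (of type $B$ if $|b|$ is odd, of type $D$ if $|b|$ is even) if and only if, for every $e\ge1$,*

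$$
\mu_e(b)\le1\ \text{ when }h_e(b)\text{ is even},\qquad \mu_e(b)\le2\ \text{ when }e\text{ is odd}.
$$

The parts equal to $e$ occupy the positions $h_e(b)+1,\dots,h_e(b)+\mu_e(b)$. Therefore the inequalities for even $e$, respectively odd $e$, are equivalent to:

(i) the even parts of $b$ fall into pairs $b_{2i}=b_{2i+1}$;

(ii) there is no $i$ for which $b_{2i-1}$ and $b_{2i}$ are equal and odd.

Note that $\ell(b)\equiv|b|\pmod2$. Suppose first that these numbers are odd. The zeros of $b$ then also fall into pairs $b_{2i}=b_{2i+1}$. So (i) says that $b_1$ is odd and that each $(b_{2i},b_{2i+1})$ consists of two odd numbers or two equal even numbers. The only candidate for $\beta$ is the sequence 2.1(b). It is weakly decreasing exactly when (ii) holds. If so, 2.1(a) returns $b$ exactly when (i) holds.

If $\ell(b)$ is even, append a part $1$ to $b$ and apply the previous case. The new part is in an odd position, so (i) and (ii) are unaffected, and the resulting $\beta$ has $\ell(b)$ parts, an even number. This proves (a).

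**2.3.** We now prove 0.2 for $G$ as in 2.1. Let $\gamma$ have Jordan type $c$. By 2.1(c), a class in $\Phi^{-1}(\gamma)$ is determined by its core. A partition $b$ satisfies $c=b\cup\alpha\cup\alpha$ for some $\alpha$ exactly when, for all $e$,

$$
\mu_e(b)\le\mu_e(c),\qquad \mu_e(b)\equiv\mu_e(c)\pmod2.
$$

The key point is that this forces $h_e(b)\equiv h_e(c)\pmod 2$ for all $e$. So in 2.2(a) we may replace $h_e(b)$ by $h_e(c)$, which does not depend on $b$. Also $\ell(b)\equiv\ell(c)\pmod2$, and $b$ is orthogonal if $c$ is. Hence such a $b$ is the core of a class in $\Phi^{-1}(\gamma)$ if and only if the following holds for all $e$.

- For $G$ orthogonal and $p\ne2$: $\mu_e(b)\le1$ if $h_e(c)$ is even, and $\mu_e(b)\le2$ if $e$ is odd.
- For $G$ symplectic and $p\ne2$: $\mu_e(b)=0$ if $e$ is odd.
- For $p=2$: $\mu_e(b)>0$ if and only if $e\in E(\gamma)$. (In type $D$, $\ell(c)$ is even, so $\ell(\beta)=\ell(b)$ is automatically even.)

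In each case the conditions confine $\mu_e(b)$ to a finite set $I_e$ that depends only on $\gamma$ and $e$. These sets are nonempty because $\Phi$ is surjective. Thus

$$
\Phi^{-1}(\gamma)\cong\prod_{e\ge1}I_e,\qquad 2m_C=\ell(c)-\sum_e\mu_e(b).
$$

So $m_C$ is smallest exactly when $\mu_e(b)=\max I_e$ for all $e$. This proves 0.2 in types $B,C,D$.

**2.4.** By 1.2(a), the opposite choice $\mu_e(b)=\min I_e$ gives the label of $\gamma$. If $\gamma$ is basic, the rule is this. Remove pairs of equal parts from $c$ for as long as possible, but when $p=2$ keep at least one part of each size. Each removed pair $(e,e)$ gives a factor $GL_e$ of $L_0$, and what remains is the Jordan type in the factor $G'$. The class is distinguished exactly when nothing can be removed.

We apply this to the classical types that occur in Levi subgroups of exceptional groups. In type $D$, a $\beta$ with two parts gives a distinguished class. Running through the partitions $\beta$ that remain, we obtain all basic classes that are not distinguished. We use $D_2=2A_1$ and $D_3=A_3$, and a tilde marks a short root.

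| type | $\beta$ | core for $p\ne2$ | label |
|---|---|---|---|
| $B_2$ | $11$ | $311$ | $\tilde A_1\ {}^*$ |
| $B_3$ | $21$ | $511$ | $B_2\ {}^*$ |
| $B_3$ | $111$ | $322$ | $A_1+\tilde A_1$ |
| $C_3$ | $111$ | $222$ | $A_1+\tilde A_1$ |
| $D_4$ | $1111$ | $3221$ | $3A_1$ |
| $D_5$ | $2111$ | $5221$ | $A_3+A_1$ |
| $D_6$ | $3111$ | $7221$ | $D_4+A_1$ |
| $D_6$ | $2211$ | $5331$ | $A_3+A_2\ {}^*$ |
| $D_6$ | $111111$ | $322221$ | $4A_1$ |
| $D_7$ | $4111$ | $9221$ | $D_5+A_1$ |
| $D_7$ | $3211$ | $7331$ | $D_4+A_2\ {}^*$ |
| $D_7$ | $2221$ | $5441$ | $2A_3$ |
| $D_7$ | $211111$ | $522221$ | $A_3+2A_1$ |

For $p=2$ the core is $2\beta$. The four starred classes are then distinguished and are to be omitted, and the rule gives the same labels for the others.

## 3. Exceptional groups

**3.1.** We need two facts from the list of basic classes in [L1, 4.3]. They hold for all $p$. The list uses the names of [S2], which we convert to labels using the classification [LS, Tables 22.1.1–22.1.4]. The number in brackets locates the row of the list: it is the minimal length in the elliptic class, and also the dimension of the centralizer of the unipotent element.

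(a) *The basic classes that are not distinguished are, in type $E_6$,*

$$A_5\ [14],\quad 2A_2+A_1\ [24],$$

*and in type $E_7$,*

$$D_6\ [15],\quad D_6(a_2)\ [23],\quad A_5+A_1\ [25],\quad D_4+A_1\ [31],\quad A_3+A_2+A_1\ [33],\quad 4A_1\ [63].$$

(b) *The class $A_1+\tilde A_1$ $[24]$ of $F_4$ and the classes $A_5+A_1$ $[46]$, $A_3+A_2+A_1$ $[66]$ of $E_8$ are basic.*

Each of these labels belongs to a single class of the group in question. Our $A_5+A_1$ is called $(A_5+A_1)''$ in $E_7$ and $(A_5+A_1)'$ in $E_8$ by [S2].

**3.2.** Let $G$ be simple of exceptional type. Consider the basic pairs $(L,u)$ with $L\ne G$ and $u$ not distinguished in $L$. Since $u$ is regular in every factor of type $A$, the group $L$ has a simple factor of another type. The Dynkin diagram shows that this factor is unique, and that $L$ has one of the types listed below. The component of $u$ in this factor is one of the classes in 2.4 or 3.1(a). Adding the factors of type $A$ gives the label of $u$.

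There are no such pairs in $G_2$. The first three rows below concern $F_4$. The others concern $E_6,E_7,E_8$, and those of rank $7$ concern only $E_8$.

| $\operatorname{rk}L$ | $L$ | labels of $u$ |
|---|---|---|
| 2 | $B_2$ | $\tilde A_1\ {}^*$ |
| 3 | $B_3$ | $B_2\ {}^*,\quad\boxed{A_1+\tilde A_1}$ |
| 3 | $C_3$ | $\boxed{A_1+\tilde A_1}$ |
| 4 | $D_4$ | $3A_1$ |
| 5 | $D_4+A_1$ | $4A_1$ |
| 5 | $D_5$ | $A_3+A_1$ |
| 6 | $D_4+A_2$ | $A_2+3A_1$ |
| 6 | $D_5+A_1$ | $A_3+2A_1$ |
| 6 | $D_6$ | $D_4+A_1,\quad A_3+A_2\ {}^*,\quad 4A_1$ |
| 6 | $E_6$ | $A_5,\quad 2A_2+A_1$ |
| 7 | $D_5+A_2$ | $\boxed{A_3+A_2+A_1}$ |
| 7 | $E_6+A_1$ | $\boxed{A_5+A_1},\quad 2A_2+2A_1$ |
| 7 | $D_7$ | $D_5+A_1,\quad D_4+A_2\ {}^*,\quad 2A_3,\quad A_3+2A_1$ |
| 7 | $E_7$ | $D_6,\quad D_6(a_2),\quad\boxed{A_5+A_1},\quad D_4+A_1,\quad\boxed{A_3+A_2+A_1},\quad 4A_1$ |

Starred entries are omitted when $p=2$. For each listed type, the Levi subgroups of $G$ of that type are conjugate [GP, 2.3], so each entry accounts for a single $G$-orbit of pairs. We see that:

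(a) *Two different entries with the same rank and the same label are boxed. Their label is one of the three in 3.1(b).*

**3.3.** We now prove 0.2 for $G$ as in 3.2. Suppose that two different classes $C(L,u)$ and $C(L',u')$ of $\Phi^{-1}(\gamma)$ both attain the minimum $m$.

Then $m>0$, because $\Phi$ is injective on elliptic classes. So $L$ and $L'$ are proper Levi subgroups of the same rank. By 1.2(a), $u$ is not distinguished in $L$ and $u'$ is not distinguished in $L'$.

The two pairs are not conjugate, so they give two different entries in 3.2. These entries have the same rank, and both carry the label of $\gamma$. By 3.2(a) and 3.1(b), $\gamma$ is basic in $G$. Hence $\Phi^{-1}(\gamma)$ contains an elliptic class and $m=0$, a contradiction. Theorem 0.2 is proved. ∎
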